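\documentclass[11pt]{article}
\usepackage[margin=.75in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\tr{\,{\rm tr}\,}
\def\fl{\noindent}
\def\la{\lambda}
\def\al{\alpha}
\def\g{\gamma}
\def\ka{\kappa}
\def\sig{\sigma}
\def\eps{\epsilon}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\head}[1]{\vspace{.25cm}\noindent{\bf #1}}

\begin{document}

\title{Invariant tori of the Rajeev-Ranken model in its parent field theory: level sets and nonlinear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small The Rajeev-Ranken model governs screw-type waves (screwons) in the scalar field theory pseudodual to the SU(2) principal chiral model. In its six-dimensional phase space, the common level sets $M$ of the conserved quantities are known to be 2-tori, horn tori, circles and points. We determine the corresponding level sets in the infinite-dimensional phase space of the field theory, on a circle of any length. To each allowed wave number we attach an explicit quartic, and we let $\nu$ be the total number of their roots in the upper half-plane. Up to global rotations, the level set of the field theory through $M$ is a compact real algebraic set of dimension $\dim M+2\nu$, generated from $M$ by dressing transformations. It is always Lyapunov stable in the energy norm. We then show that $M$ itself is nonlinearly orbitally stable if and only if $\nu=0$. This criterion holds for all four types of level set, including waves whose linearization shows no exponential growth. Screwons turn out to be stable to perturbations of their own wavelength at weak coupling and generically unstable at strong coupling. On long circles, only a family of static abelian solutions remains stable.
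\end{abstract}

{\footnotesize\fl {\bf Keywords:} Rajeev-Ranken model, principal chiral model, screwons, invariant tori, Floquet discriminant, dressing transformations, homoclinic orbits, orbital stability.}

{\scriptsize\tableofcontents}

\section{Introduction}

The Rajeev-Ranken model \cite{R-R} is the mechanical system obtained by restricting the field equation
\beq
\ddot\phi=\phi''+\la[\dot\phi,\phi'],\qquad \phi(x,t)\in\su,\quad \la>0,
\label{e:field}
\eeq
to the waves $\phi=e^{Kx}R(t)e^{-Kx}+mKx$ with $K=ik\sig_3/2$, which are called screwons. The field theory \cite{Z-M,Nappi} is pseudodual to the SU(2) principal chiral model (PCM). Rajeev and Ranken proposed screwons as candidates for its degrees of freedom at strong coupling.

In \cite{K-V-1}, Krishnaswami and Vishnu found a Lax pair for the model and four conserved quantities $\cc,m,s$ and $h$ in involution. In \cite{K-V-2}, they showed that every common level set $M$ of these quantities is a 2-torus, a horn torus, a circle or a point, and constructed action-angle variables. These results describe motion within the screwon ansatz. They do not say what becomes of the level sets when arbitrary fields are admitted, or whether a field that starts near one of the tori stays near it. Both stability and the application to the parent theory were mentioned in \cite{K-V-2} as directions for further work. The stability of the static solutions was examined in \cite{Vishnu}.

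Several related problems have been studied. Homoclinic solutions of the PCM and of the $S^2$ sigma model that tend to closed geodesics were constructed in \cite{S-S,T-U}. Linear instabilities of circular strings on a 3-sphere were found in \cite{F-T}, and those of elliptic strings on a 2-sphere were matched with dressed solutions in \cite{K-M-P}. The link between non-real double points of a Floquet spectrum and homoclinic orbits is due to Ercolani, Forest and McLaughlin \cite{E-F-M}, who studied the sine-Gordon equation. On the side of stability, there are McKean's result on isospectral tori of the KdV equation \cite{McKean}, results on elliptic waves of the focusing nonlinear Schr\"odinger equation \cite{D-U}, and a criterion for equilibria of finite-dimensional Lax equations in terms of real singular points of the spectral curve \cite{Izosimov}. We know of no earlier nonlinear stability criterion for general screwons.

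In this article, we extend the classification of \cite{K-V-2} to the field theory on a circle of length $\ell$ and use it to decide the stability of every level set $M$. Both answers are controlled by the quartics
\beq
F_p(z)=k^2\left(z^4-2\la m z^3+2\la^2\cc z^2+2\la^2hz+\la^2s^2\right)-p^2(z^2-1)^2 .
\label{e:F}
\eeq
Let $\nu$ be the total number of their roots in the open upper half-plane, counted with multiplicity, as $p$ runs over the wave numbers $p_n=2\pi n/\ell$ with $n\ge1$. Up to global rotations, {\it the level set of the field theory through $M$ has dimension $\dim M+2\nu$, and $M$ is nonlinearly stable in the energy norm if and only if $\nu=0$.} No genericity assumption is made on $\cc,m,s,h$ or $\ell$.

In section \ref{s:formulation}, we pass to a frame in which screwons are independent of $x$ and recall the conserved quantities of the field theory. These are the lengths of the two light-cone currents and the Floquet discriminant.

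In section \ref{s:level-sets}, we find their level sets. The main step (Result 2) is a rigidity statement. If a field has the discriminant of a screwon and its currents are nowhere longer than those of the screwon, then the lengths are equal and the field is determined by a rational Lax matrix. Removing the non-real poles of this matrix one at a time gives the classification (Result 3).

In section \ref{s:stability}, we prove the stability criterion (Result 7). Since Result 2 assumes only an inequality on the currents, it applies to weak limits, and this gives stability when $\nu=0$. When $\nu>0$, dressing produces homoclinic orbits unless a certain growth rate vanishes. We handle a vanishing rate by showing that it can be made non-zero by an arbitrarily small change of $M$ that keeps the non-real root fixed.

In section \ref{s:examples}, we evaluate the criterion. For instance, if $\ell=2\pi/k$, every level set with $\la s\le1$ is stable, and this constant cannot be improved. Appendix \ref{a:cubic} relates our quartics to the cubic used in \cite{K-V-2}.

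Our stability proof uses compactness and gives no explicit bound on the deviation from $M$. Such a bound, and an extension to groups of higher rank, are not attempted here.

\section{Formulation of the field theory in a corotating frame}
\label{s:formulation}

We write traceless $2\times2$ matrices as $X=X_a\sig_a/2i$ and put $X\cdot Y=-2\tr XY=X_aY_a$. Then $X^2=-(X\cdot X)/4$, and $|X|=\sqrt{X\cdot X}$ is a norm on $\su$. We take $k>0$, since a constant conjugation reverses the sign of $K$. In terms of
\beq
L=e^{-Kx}\phi'e^{Kx}\quad\text{and}\quad S=e^{-Kx}\dot\phi\,e^{Kx}+K/\la,
\eeq
Eq.~(\ref{e:field}) becomes
\beq
\dot L=S'+[K,S]\quad\text{and}\quad \dot S=L'+\la[S,L].
\label{e:LS}
\eeq
The Rajeev-Ranken model is the $x$-independent sector of (\ref{e:LS}).

Our phase space ${\cal P}_\ell$ consists of $\ell$-periodic pairs $(L,S)$ that are square-integrable over a period. Distances are measured in the $L^2$ norm, which is the energy norm for $\phi$. If $k\ell\in2\pi\mathbb Z$, then $\dot\phi$ and $\phi'$ are periodic. Otherwise they are periodic up to conjugation by $e^{K\ell}$. We call a compact set $X\subset{\cal P}_\ell$ {\it stable} if for each $\eps>0$ there is a $\delta>0$ such that every smooth solution starting within $\delta$ of $X$ remains within $\eps$ of $X$ for all time.

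\head{Currents and global rotations:} The currents $J_\pm=\la S-K\pm\la L$ satisfy
\beq
(\partial_t\mp\partial_x)J_\pm=\pm[K,J_\pm]-\tfrac12[J_+,J_-],\quad\text{so that}\quad |J_\pm|(x,t)=|J_\pm|(x\pm t,0).
\label{e:J}
\eeq
Thus solutions of this semilinear system remain bounded, and smooth initial data give global smooth solutions. When $k\ell\in2\pi\mathbb Z$, the symmetries $\phi\mapsto g\phi g^{-1}$ with $g\in{\rm SU}(2)$ act isometrically on ${\cal P}_\ell$, conjugating $J_\pm$ by $e^{-Kx}ge^{Kx}$. We let $G_\ell={\rm SU}(2)$ in this case and let $G_\ell$ be trivial otherwise.

\head{Floquet discriminant:} Eqs.~(\ref{e:J}) are the compatibility conditions of the linear system $\Psi'=U\Psi$, $\dot\Psi=V\Psi$ of \cite{Z-M}, which in our frame has
\beq
U=-K+\frac{J_+}{2(z-1)}-\frac{J_-}{2(z+1)}\quad\text{and}\quad V=\frac{J_+}{2(z-1)}+\frac{J_-}{2(z+1)}=zU+Kz-\la L.
\label{e:UV}
\eeq
For a fundamental solution $\Psi$, the monodromy $T(x,z)=\Psi(x+\ell)\Psi(x)^{-1}$ is holomorphic on the Riemann sphere away from $z=\pm1$. It has unit determinant, is unitary for real $z$, and obeys $T'=[U,T]$ and $\dot T=[V,T]$. Hence the Floquet discriminant $\tau(z)=\frac12\tr T$ is independent of $x$ and $t$. An element $g\in G_\ell$ conjugates $T(0,z)$ by $g$ and so preserves $\tau$.

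\head{Screwons:} For a screwon, $U=A(z)/(z^2-1)$, where
\beq
A=-Kz^2+\la Lz+\la S\quad\text{and}\quad Q\equiv A\cdot A=k^2\left(z^4-2\la mz^3+2\la^2\cc z^2+2\la^2hz+\la^2s^2\right).
\eeq
Up to scaling, $A$ is the Lax matrix of \cite{K-V-1}. The coefficients of $Q$ are the conserved quantities
\beq
\cc k^2=\tfrac12|L|^2-K\cdot S/\la,\quad mk^2=K\cdot L,\quad hk^2=S\cdot L\quad\text{and}\quad sk=|S|.
\eeq
Their level set $M$ is non-empty precisely when $Q\ge0$ on $\mathbb R$. Indeed, such a $Q$ has roots $z_1,z_2,\bar z_1,\bar z_2$ with $\im z_{1,2}\ge0$. Writing $(z-z_1)(z-z_2)=r_1+ir_2$ with real polynomials $r_{1,2}$, we get the point
\beq
A=-Kr_1(z)+k\,r_2(z)\,\sig_1/2i
\label{e:base-point}
\eeq
of $M$. A bound on $Q$ bounds $A$ on $[0,1]$ and hence bounds $L$ and $S$. Therefore $M$ is compact, and any neighbourhood of $M$ contains the level sets of all quartics sufficiently close to $Q$.

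On $M$, the currents $J_\pm=A(\pm1)$ have lengths $a_\pm=\sqrt{Q(\pm1)}$. The monodromy is
\beq
T=e^{\ell U}=\tau_0+fU,\quad\text{where}\quad \tau_0=\cos\frac{\ell\ka}2,\quad f=\frac{\sin(\ell\ka/2)}{\ka/2}\quad\text{and}\quad\ka^2=\frac{Q(z)}{(z^2-1)^2}.
\label{e:screwon-T}
\eeq
Both $\tau_0$ and $f$ are entire functions of $\ka^2$. We wish to compare the two sets
\beq
{\cal M}=G_\ell M\quad\text{and}\quad{\cal L}=\{(L,S)\in{\cal P}_\ell\;:\;\tau=\tau_0\ \text{and}\ |J_\pm|=a_\pm\ \text{almost everywhere}\}.
\eeq
The first is the level set of \cite{K-V-2} together with its global rotations. The second is the level set of the field theory that contains it. By orbital stability of $M$ we mean stability of $\cal M$.

The vacuum $a_+=a_-=0$ is the only case in which $\ka^2$ is constant. There ${\cal L}={\cal M}$ is a point, it is stable by (\ref{e:J}), and we set $\nu=0$. We exclude it from the proofs below.

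\section{Classifying the level sets of the field theory through screwons}
\label{s:level-sets}

In this section, we show that each field in $\cal L$ carries a rational Lax matrix whose non-real poles lie among the roots of the quartics (\ref{e:F}). Dressing transformations add and remove these poles, which lets us build $\cal L$ from $M$.

\subsection{Resonances}

We call a root of one of the polynomials $F_{p_n}=Q-p_n^2(z^2-1)^2$, $n\ge1$, a {\it resonance} if it lies in the open upper half-plane. Different $F_p$ have no non-real root in common. As a function of $\ka^2$, $f$ has simple zeros at the points $p_n^2$ and no others. So the non-real zeros of $f(z)$ are the resonances and their conjugates, with the same multiplicities.

\head{Result 1: There are finitely many resonances.} {\it If $p\ge k\max(1,\la s)$, then $F_p$ has no non-real root.}

\head{Proof:} Suppose the inequality is strict and $\eps>0$ is small. Then $F_p+\eps$ has the signs $-,+,-,+,-$ at $z=-\infty,-1,0,1,\infty$, so it has four real roots. A non-real root of a non-zero polynomial survives small changes of the coefficients. We may therefore let $\eps\to0$ and allow equality. \hfill$\square$

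\vspace{.25cm}

Thus the number $\nu$ of resonances, counted with multiplicity, is finite. We let $D(z)$ be the monic polynomial of degree $2\nu$ whose roots are the resonances and their conjugates. It is positive on $\mathbb R$.

\vspace{.25cm}

{\footnotesize\fl{\bf Remark:} If $J_+$ and $J_-$ are linearly independent, the vector $U(z)$ traces a hyperbola in $\mathbb R^3$ as $z$ runs over $\mathbb R\cup\{\infty\}$. Then $\nu=0$ means that, for every $n\geq1$, all four intersections of this hyperbola with the sphere of radius $p_n$ about the origin are real.\par}

\subsection{A rational Lax matrix from the monodromy}

Given any field with $\tau=\tau_0$, we imitate (\ref{e:screwon-T}) and define the traceless matrix
\beq
W(x,z)=\frac{T(x,z)-\tau_0(z)}{f(z)},\quad\text{which satisfies}\quad W'=[U,W]\quad\text{and}\quad W\cdot W=\ka^2 .
\label{e:W}
\eeq
The last relation follows from $\det T=1$. This is an analogue of the polynomial Killing fields used for harmonic tori \cite{Hitchin,B-F-P-P}. In the next result we assume neither smoothness of the field nor equality of the lengths of the currents.

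\head{Result 2: Rigidity.} {\it Suppose $(L,S)\in{\cal P}_\ell$ has $\tau=\tau_0$ and $|J_\pm|\le a_\pm$ almost everywhere. Then
\beq
W(x,z)=\frac{B(x,z)}{(z^2-1)D(z)}\quad\text{with}\quad B\cdot B=QD^2,
\label{e:B}
\eeq
where $B$ is a polynomial in $z$ of degree $2\nu+2$ with coefficients in $\su$. Moreover, for almost every $x$,
\beq
J_\pm(x)=B(x,\pm1)/D(\pm1).
\label{e:J-from-B}
\eeq
In particular, $|J_\pm|=a_\pm$ and the field belongs to $\cal L$.}

\head{Proof of (\ref{e:B}):} Fix $x$. Away from $z=\pm1$, $W$ is meromorphic on the Riemann sphere, with poles of order at most that of the zeros of $f$. For real $z$ with $f\ne0$, we have $W\in\su$ and $|W|=|\ka|$. A function with a pole cannot stay bounded along a line through that pole. Hence $W$ is regular at $z=\infty$ and at all real $z\neq\pm1$. It remains to show that $W$ has at most simple poles at $z=\pm1$. We treat $z=1$, the other point being similar.

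If $a_+=0$, then $J_+=0$ and $T$ is holomorphic at $z=1$. So is $\ka^2$, because real zeros of $Q$ have even order. The preceding argument then shows that $W$ is regular at $z=1$.

If $a_+>0$, choose the branch $\ka=a_+/[2(z-1)]+O(1)$, so that $1/\ka$ is a local coordinate at $z=1$. Since $J_+$ is anti-hermitian with operator norm at most $a_+/2$, the hermitian part of $U$ has norm at most $\frac12|\im\ka|+O(1)$, uniformly in $x$. Consequently
\beq
\|T\|\le C\,e^{\ell|\im\ka|/2},
\eeq
and $\tau_0$ obeys the same bound. On the contours $|\ka|=(2n+1)\pi/\ell$, we have $|\sin(\ell\ka/2)|\ge C^{-1}e^{\ell|\im\ka|/2}$ with $C$ independent of $n$. Thus $W/\ka$ is uniformly bounded on a sequence of nested contours that shrink to $z=1$. By Result 1, it is holomorphic in a punctured neighbourhood of $z=1$. The maximum principle now shows that it is bounded there, so $W$ has at most a simple pole.

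It follows that $B=(z^2-1)DW$ is a polynomial of degree at most $2\nu+2$. It takes values in $\su$ on the real axis, and $B\cdot B=QD^2$ by (\ref{e:W}), which fixes its degree. \hfill$\square$

\head{Proof of (\ref{e:J-from-B}):} Again we treat the upper sign. Both sides vanish if $a_+=0$, so let $a_+>0$. The coefficients of $B$ are linear combinations of its values at finitely many $z$, so they are bounded and Lipschitz in $x$. For almost every $x$, $B'=[U,B]$ holds identically in $z$. The left side is a polynomial, so the residue $\frac12[J_+,B(x,1)]$ vanishes. Since $|B(x,1)|=a_+D(1)$, we get
\beq
J_+(x)=c(x)\,B(x,1)/D(1)\quad\text{with}\quad -1\le c(x)\le1 .
\eeq
Equivalently, $U=c(x)W+O(1)$ as $z\to1$, uniformly in $x$.

To find $c$, let $\psi$ solve $\psi'=U\psi$, with $\psi(0)$ an eigenvector of $W(0,z)$ of eigenvalue $i\ka/2$. By (\ref{e:W}), $W\psi=(i\ka/2)\psi$ for all $x$. Hence $\psi'=(i\ka c/2+O(1))\psi$, and
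\beq
\log\frac{|\psi(\ell)|}{|\psi(0)|}=-\frac{\im\ka}{2}\int_0^\ell c\,dx+O(1).
\eeq
But we also have $\psi(\ell)=(\tau_0+fW)\psi(0)=e^{i\ell\ka/2}\psi(0)$, so the left side equals $-\ell\im\ka/2$. Letting $\im\ka\to\infty$ gives $\int_0^\ell c\,dx=\ell$. Since $c\le1$, this forces $c=1$ almost everywhere. \hfill$\square$

\subsection{Dressing transformations}
\label{s:dressing}

We recall the dressing transformation of \cite{Z-M} in a form like that of \cite{Uhlenbeck,T-U}. Consider a smooth solution of (\ref{e:LS}) and a non-real number $z_0$. Let $\psi(x,t)\neq0$ be a vector solution of the linear system at $z_0$, and let $\Pi$ be the orthogonal projection onto the line $\mathbb C\psi$. Put
\beq
\Gamma(z)=1-\Pi+\frac{z-z_0}{z-\bar z_0}\,\Pi,\qquad\tilde U=(\Gamma'+\Gamma U)\Gamma^{-1},\qquad\tilde V=(\dot\Gamma+\Gamma V)\Gamma^{-1}.
\eeq
The residue of $\tilde U$ at $z_0$ is proportional to $(\Gamma'+\Gamma U)(z_0)\,\Pi$. It vanishes, as we see by differentiating $\Gamma(z_0)\psi=0$. The same argument applies to $\tilde V$. Since $\Gamma(\bar z)^\dagger=\Gamma(z)^{-1}$, both matrices obey the reality condition $X(\bar z)^\dagger=-X(z)$, so they are also regular at $\bar z_0$. Moreover, $\Gamma(\infty)=1$ and $\det\Gamma$ is independent of $x$ and $t$. Thus $\tilde U$ and $\tilde V$ have the form (\ref{e:UV}), and
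\beq
\tilde J_\pm=\Gamma(\pm1)\,J_\pm\,\Gamma(\pm1)^{-1}
\label{e:dressed}
\eeq
is a smooth solution with $|\tilde J_\pm|=|J_\pm|$.

If $T(z_0)=\pm1$, every such line $\mathbb C\psi$ is $\ell$-periodic. The dressed field is then periodic, with monodromy $\Gamma T\Gamma^{-1}$. In this case dressing takes a field in $\cal L$ to another field in $\cal L$, with $\tilde W=\Gamma W\Gamma^{-1}$.

\subsection{Structure of the level set $\cal L$}

We first use $G_\ell$ to normalize $W$ at infinity. If $k\ell\notin2\pi\mathbb Z$, then $f(\infty)\ne0$ and $T(x,\infty)=e^{-K\ell}$, so $W(x,\infty)=-K$ on $\cal L$. If $k\ell\in2\pi\mathbb Z$, then $W(0,\infty)$ has length $k$ and an element of $G_\ell$ rotates it to $-K$. The equation $W'=-[K,W]$ at $z=\infty$ then gives $W(x,\infty)=-K$ for all $x$. In both cases ${\cal L}=G_\ell{\cal L}_0$, where ${\cal L}_0$ is the subset of $\cal L$ on which $W(x,\infty)=-K$.

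\head{Result 3: Classification of level sets.} {\it Every field in ${\cal L}$ is smooth. The map $(L,S)\mapsto B(0,\cdot)$ is a homeomorphism from ${\cal L}_0$ onto the compact real algebraic set
\beq
{\cal A}=\left\{B=-Kz^{2\nu+2}+B_{2\nu+1}z^{2\nu+1}+\dots+B_0\;:\;B_j\in\su,\ B\cdot B=QD^2\right\},
\eeq
which has dimension $\dim M+2\nu$. Every field in ${\cal L}_0$ is obtained from a screwon in $M$ by at most $\nu$ dressing transformations at resonances. Finally, ${\cal L}={\cal M}$ if and only if $\nu=0$.}

\head{Proof:} By (\ref{e:J-from-B}), $B'=[U,B]$ is an autonomous system of polynomial ODEs for the coefficients of $B$. So the field is smooth, is determined by $B(0,\cdot)$ and depends continuously on it. The set $\cal A$ is closed and bounded. We will show that all of it is attained, which proves that the map is a homeomorphism.

We identify $B\in\cal A$ with the rational matrix $W$ of (\ref{e:B}). We divide $\cal A$ into strata according to the orders of the poles of $W$ at the distinct resonances. Each order lies between zero and the multiplicity of the resonance. If all orders are zero, then $W=A/(z^2-1)$ with $A\cdot A=Q$. This stratum is the image of $M$.

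Now suppose $W$ has a pole of order $d\ge1$ at a resonance $z_0$. Since $W\cdot W$ is regular there, the leading Laurent coefficient is nilpotent. Choose an orthonormal basis in which it is strictly lower triangular. The projection $\Pi={\rm diag}(1,0)$ does not depend on this choice. With $b=(z-z_0)/(z-\bar z_0)$ and $\Gamma={\rm diag}(b,1)$, put
\beq
W^-=\Gamma^{-1}W\Gamma=\begin{pmatrix}W_{11}&W_{12}/b\\ b\,W_{21}&-W_{11}\end{pmatrix}.
\eeq
Here $W_{21}$ has a pole of order exactly $d$, while $W_{11}=O(b^{1-d})$. The relation $W_{12}W_{21}=-W_{11}^2-\ka^2/4$ then gives $W_{12}=O(b^{2-d})$. Therefore $W^-$ has a pole of order exactly $d-1$ at $z_0$, and also at $\bar z_0$ by the reality condition. Its other pole orders and its value at infinity are those of $W$. So $W^-$ lies in the stratum in which $d$ is lowered by one.

The coefficient of $(z-z_0)^{1-d}$ in $W^-$ has a non-zero lower left entry. In other words, the image of $\Pi$ is not one of its eigenlines. Conversely, take any $W^-$ in the lower stratum and any line that is not an eigenline of this coefficient. Then $\Gamma W^-\Gamma^{-1}$ has a pole of order exactly $d$ with strictly lower triangular leading coefficient. These two constructions are inverse to each other. The coefficient has one eigenline if $d\ge2$, since it is nilpotent and non-zero. It has two if $d=1$, since its eigenvalues are then $\pm ip_n/2$.

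Each stratum thus maps semialgebraically onto the one below it, and the fibres are spheres with one or two points removed. Starting from $M$, each step raises the dimension by two. It follows that $\dim{\cal A}=\dim M+2\nu$.

By induction on the sum of the pole orders, we may assume that $W^-$ comes from a field in ${\cal L}_0$. As $d-1$ is smaller than the order of the zero of $f$ at $z_0$, the monodromy $\tau_0+fW^-$ of this field equals $\pm1$ at $z_0$. Dressing it with the solution $\psi$ that spans the image of $\Pi$ at $x=0$ gives a field in ${\cal L}_0$ whose matrix at $x=0$ is $W$. So all of $\cal A$ is attained, using at most $\nu$ dressings.

If $\nu=0$, there is only one stratum and ${\cal L}_0=M$. If $\nu>0$, some $W$ have non-real poles, whereas those of the fields in $\cal M$ have none. \hfill$\square$

\vspace{.25cm}

When $\nu=0$, the 2-tori, horn tori, circles and points of \cite{K-V-2} are therefore entire level sets of the field theory, up to global rotations. When $\nu>0$, they are the lowest strata of larger level sets.

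\section{Using the level sets to decide nonlinear stability}
\label{s:stability}

Here we show that $\cal L$ is always stable, and that arbitrarily small perturbations can move a finite distance away from $\cal M$ whenever $\nu>0$.

\subsection{Stability of $\cal L$}

\head{Result 4: The level set $\cal L$ is stable,} {\it for every $M$ and every $\ell$.}

\head{Proof:} We first note that, for fixed $z\neq\pm1$, $\tau(z)$ is continuous along weakly convergent sequences in ${\cal P}_\ell$. Indeed, the solutions of $\Psi_j(x)=1+\int_0^xU_j\Psi_j$ are bounded in $H^1(0,\ell)$ by Gronwall's inequality. So every subsequence has a uniformly convergent subsequence. Its limit solves the integral equation for the weak limit of the $U_j$, and that solution is unique.

Now take smooth solutions $y_j(t)$ whose initial distance from $\cal L$ tends to zero, and arbitrary times $t_j$. It suffices to show that a subsequence of $y_j(t_j)$ converges in norm to a point of $\cal L$. As $\cal L$ is compact, we may assume that $y_j(0)$ converges to a point of $\cal L$. Let $J_\pm^{(j)}$ and $\tau_j$ be the currents and discriminant of $y_j(t_j)$. The conservation of $\tau$ and (\ref{e:J}) give
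\beq
\tau_j\to\tau_0\ \text{pointwise}\quad\text{and}\quad|J_\pm^{(j)}|\to a_\pm\ \text{in}\ L^2 .
\eeq
Pass to a subsequence along which $J^{(j)}_\pm$ converges weakly to $J_\pm$. The limit has $\tau=\tau_0$. For every interval $I$, we have $\int_I|J_\pm|\le\liminf\int_I|J_\pm^{(j)}|=a_\pm|I|$, so $|J_\pm|\le a_\pm$ almost everywhere. By Result 2, the limit lies in $\cal L$ and $|J_\pm|=a_\pm$. Hence the $L^2$ norms of $J_\pm^{(j)}$ converge to those of $J_\pm$, and the weak convergence is strong. \hfill$\square$

\subsection{Homoclinic orbits and their growth rate}

Let $z_0$ be a resonance with wave number $p=p_n$. On $M$, the matrix $U(z_0)$ has the distinct eigenvalues $\pm ip/2$, and $T(z_0)=(-1)^n$. Let $e$ be a unit eigenvector with eigenvalue $ip/2$. Using (\ref{e:UV}), we define
\beq
\g=2\re\left(e^\dagger V(z_0)e\right)=-\left(p+k\,e^\dagger\sig_3e\right)\im z_0 .
\label{e:gamma}
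\eeq
This is a real-analytic function of $(L,S)$, invariant under rotations about the third axis. On a 2-torus it is periodic in time (Appendix \ref{a:cubic}), and we denote its mean by $\bar\g$.

\head{Result 5: Homoclinic orbits.} {\it Suppose $M$ is a 2-torus and $\bar\g\neq0$. Dress a screwon in $M$ at $z_0$, with $\psi(0,0)$ not an eigenvector of $U(z_0)$. The resulting solution lies in ${\cal L}\setminus{\cal M}$. In every $C^r$ norm, its distance from $M$ is $O(e^{-|\bar\g t|})$ as $t\to\pm\infty$.}

\head{Proof:} The dressed matrix $\tilde W=\Gamma U\Gamma^{-1}$ has residue $(z_0-\bar z_0)(1-\Pi)U(z_0)\Pi\ne0$ at $z_0$, so the solution is not in $\cal M$. Since $\dot U=[V,U]$ for a screwon, we may write
\beq
\psi=e^{ipx/2}\psi_+(t)+e^{-ipx/2}\psi_-(t),\quad\text{where}\quad U\psi_\pm=\pm\frac{ip}2\psi_\pm,\quad\dot\psi_\pm=V\psi_\pm\quad\text{and}\quad\psi_\pm\neq0.
\eeq
The determinant $\det(\psi_+,\psi_-)$ is constant, and the angle between the eigenlines is bounded away from zero on the compact set $M$. So $|\psi_+||\psi_-|$ is bounded above and below by positive constants. Also, $\frac{d}{dt}\log|\psi_+|^2=\g$. Therefore
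\beq
\log\left(|\psi_+|/|\psi_-|\right)=\bar\g\,t+O(1).
\eeq
As $t\to\pm\infty$, $\Pi$ thus differs from the projection onto one of the eigenlines by $O(e^{-|\bar\g t|})$, together with all its $x$-derivatives. That projection is independent of $x$. Dressing with it gives the $x$-independent matrix $\Gamma U\Gamma^{-1}$, which is a point of $M$. The estimate now follows from (\ref{e:dressed}). \hfill$\square$

\vspace{.25cm}

For $p>k$, Eq.~(\ref{e:gamma}) gives the explicit bound $|\bar\g|\ge(p-k)\im z_0$. For longer wavelengths, we must allow for the possibility that $\bar\g=0$.

\subsection{Perturbing away a vanishing growth rate}

We can evaluate $\g$ exactly when $Q$ has a real root $x_*$. Then $A(x_*)=0$, so $A=(z-x_*)(C-Kz)$ for some $C\in\su$. Substituting $\la L=C+x_*K$ and $\la S=-x_*C$ in (\ref{e:UV}), we find
\beq
V=\frac{1-x_*z}{z-x_*}\,U-x_*K,\quad\text{and hence}\quad\g=\frac{p\,(1-x_*^2)\im z_0}{|z_0-x_*|^2}.
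\label{e:gamma-circle}
\eeq
So $\g$ is constant on such a level set, and it is non-zero unless $x_*=\pm1$. We transfer this information to the 2-tori by analytic continuation.

\head{Result 6: Non-zero growth rates are dense.} {\it Let $z_0$ be a resonance of a level set of any type, with quartic $Q$. There are quartics arbitrarily close to $Q$ whose level sets are 2-tori, which have the same resonance $z_0$ with the same wave number, and for which $\bar\g\ne0$.}

\head{Proof:} Let $q(z)=(z-z_0)(z-\bar z_0)$. For real $\al$ and $\beta$, consider
\beq
Q_{\al\beta}(z)=Q(z)+(\al z+\beta)\,q(z).
\eeq
All these quartics have leading coefficient $k^2$ and satisfy $Q_{\al\beta}(z_0)=p^2(z_0^2-1)^2$. Those that are strictly positive on $\mathbb R$ form the open convex set
\beq
\Omega=\{(\al,\beta):\beta>\beta_*(\al)\},\quad\text{where}\quad\beta_*(\al)=\max_{x\in\mathbb R}\left(-\frac{Q(x)}{q(x)}-\al x\right).
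\eeq
The maximum is finite because $Q/q\sim k^2x^2$ at infinity. Since $Q\ge0$, the origin lies in the closure of $\Omega$.

A quartic in $\Omega$ has a repeated root only if it equals $k^2r^2$ for a real monic quadratic $r$. The condition $kr(z_0)=\pm p(z_0^2-1)$ determines $r$ for each choice of sign, so this happens at no more than two points. Removing them leaves a connected open set $\Omega^*$ that is dense in $\Omega$. By Appendix \ref{a:cubic}, the level sets over $\Omega^*$ are 2-tori and $\bar\g$ is real-analytic on $\Omega^*$.

At each of the infinitely many boundary points of $\Omega$, the quartic has a real root $x_*$ of even order. The conditions $Q_{\al\beta}(1)=Q_{\al\beta}'(1)=0$ determine $(\al,\beta)$ uniquely, and likewise at $z=-1$. So we may pick a boundary point with $x_*\ne\pm1$. By (\ref{e:gamma-circle}), $\g$ is a non-zero constant on its level set. The level sets over nearby points of $\Omega^*$ lie in a small neighbourhood of this one, so they have $\bar\g\neq0$. Thus $\bar\g$ does not vanish identically. Being analytic, it is non-zero on a dense subset of $\Omega^*$, and this subset accumulates at the origin. \hfill$\square$

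\subsection{The stability criterion}

\head{Result 7: Necessary and sufficient condition for stability.} {\it Let $M$ be any non-empty common level set of the Rajeev-Ranken model and let $\ell>0$. Then ${\cal M}=G_\ell M$ is stable in ${\cal P}_\ell$ if and only if $\nu=0$. If $\nu>0$, there is a $\delta>0$ such that smooth solutions starting arbitrarily close to $M$, in any $C^r$ norm, reach an $L^2$ distance at least $\delta$ from $\cal M$.}

\head{Proof:} If $\nu=0$, then ${\cal M}={\cal L}$ by Result 3, and this set is stable by Result 4.

Suppose there is a resonance $z_0$. Result 6 gives quartics $Q_j\to Q$ whose level sets $M_j$ are 2-tori with resonance $z_0$ and $\bar\g\ne0$. Choose $y_j\in M_j$. After passing to a subsequence, $y_j\to y\in M$. Fix a non-zero $v\in\mathbb C^2$ that is not an eigenvector of $U(z_0)$ at $y$. For large $j$, it is not an eigenvector at $y_j$ either.

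Dress $y$ and $y_j$ at $z_0$ with $\psi(0,0)=v$, obtaining periodic solutions $\tilde y(t)$ and $\tilde y_j(t)$. The matrix $W$ of $\tilde y(0)$ has a pole at $z_0$, so $\tilde y(0)$ lies at some distance $2\delta>0$ from the compact set $\cal M$. Since $\tilde y_j(0)\to\tilde y(0)$, the fields $\tilde y_j(0)$ are at distance at least $\delta$ from $\cal M$ for large $j$. By Result 5, we can choose $t_j>0$ so that $\tilde y_j(-t_j)$ is within $1/j$ of $M_j$ in the $C^j$ norm. The sets $M_j$ lie in shrinking neighbourhoods of $M$, so the fields $\tilde y_j(-t_j)$ are the required initial data. \hfill$\square$

\vspace{.25cm}

{\footnotesize\fl{\bf Remark:} The instability need not appear as exponential growth in the linearized equations. Consider the circles with $x_*=1$, which are chiral waves with $J_+=0$. The linearization of (\ref{e:J}) preserves $|\delta J_+|$ along characteristics, so $\delta J_-$ grows at most linearly in time. Yet $Q$ has non-real roots, so $\nu>0$ for large $\ell$ and these waves are then unstable.\par}

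\section{Stable and unstable screwons}
\label{s:examples}

By Results 1 and 7, stability is decided by the finitely many quartics $F_{p_n}$ with $p_n<k\max(1,\la s)$. For perturbations with the wavelength of the screwon, $\ell=2\pi/k$, these are
\beq
k^{-2}F_{nk}=(1-n^2)z^4-2\la mz^3+2(\la^2\cc+n^2)z^2+2\la^2hz+\la^2s^2-n^2\quad\text{for}\quad1\le n<\la s.
\label{e:coperiodic}
\eeq
For horn tori and points, $Q=k^2r^2$ with $r=z^2+b_1z+b_0$ real. Then $F_p/k^2$ is the product of the two polynomials $r+\eta(z^2-1)$ with $\eta=\pm p/k$. Their discriminants are
\beq
b_1^2-4(1+\eta)(b_0-\eta)=(2\eta+1-b_0)^2-r(1)r(-1).
\label{e:disc}
\eeq
We draw five consequences.

\head{(E1) Short circles and weak coupling:} Every level set with $k\ell\max(1,\la s)\le2\pi$ is orbitally stable. For $\ell=2\pi/k$, this covers all level sets with $\la s\le1$, whatever the values of $\cc$, $m$ and $h$.

\head{(E2) Sharpness of this bound:} Take $m=h=0$ and $\cc>0$. Then $k^{-2}F_k=2(\la^2\cc+1)z^2+\la^2s^2-1$. So for $\ell=2\pi/k$, these level sets are stable if and only if $\la s\le1$. If in addition $s=0$, then $F_p$ is a quadratic in $z^2$ with a negative root for every $0<p<k$. These static waves are therefore stable if and only if $\ell\le2\pi/k$.

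\head{(E3) Horn tori:} Here $b_1=-\la m$, $b_0=\la s$ and $\la m^2<4s$. For $\ell=2\pi/k$, a horn torus is orbitally stable if and only if
\beq
8(\la s-1)\le\la^2m^2 .
\eeq
This inequality says that (\ref{e:disc}) is non-negative at $\eta=1$. It implies $\la s<2$, which takes care of $\eta\ge2$. For $\eta\le-1$, the expression (\ref{e:disc}) is always non-negative.

\head{(E4) Strong coupling:} Fix $\ell$ and a point $(L,S)$ with $[L,S]\ne0$, and let $\la\to\infty$. For each $n$, the polynomial $F_{p_n}/\la^2$ tends to $(zL+S)\cdot(zL+S)$, which has non-real roots. Hence $\nu\to\infty$. The level set through this point is unstable for all large $\la$, and the dimension of $\cal L$ grows without bound.

\head{(E5) Long circles:} {\it A level set is orbitally stable for every $\ell$ if and only if it is a single point with $|\dot\phi|\le|\phi'|$. Every other level set is unstable for all sufficiently large $\ell$.} To see this, suppose first that no $F_p$ with $p>0$ has a non-real root. Letting $p\to0$ shows that $Q$ has only real roots, so $M$ is the point $A=-Kr(z)$. For such a point, (\ref{e:disc}) is non-negative for all $\eta\neq0$ precisely when $r(1)r(-1)\le0$. Moreover,
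\beq
k^2r(1)r(-1)=J_+\cdot J_-=\la^2\left(|\dot\phi|^2-|\phi'|^2\right).
\eeq
In all remaining cases, $F_p$ has a non-real root for an open interval of $p>0$. This interval contains a multiple of $2\pi/\ell$ once $\ell$ is large.

\vspace{.25cm}

{\footnotesize\fl{\bf Remark:} The instability in (E5) also occurs on the whole line. Signals in (\ref{e:J}) travel at unit speed. So the perturbations in the proof of Result 7 may be cut off smoothly outside $[-t_j,\ell+t_j]$ without changing the field on $[0,\ell]$ a time $t_j$ later. This gives compactly supported perturbations of $(L,S)$, arbitrarily small in any $C^r$ norm, that produce a deviation of size $\delta$ on $[0,\ell]$.\par}

\appendix
\section{Relation between the quartic $Q$ and the cubic $\chi$}
\label{a:cubic}

In \cite{K-V-2}, the level sets are classified using the cubic that governs $u=S_3/k$:
\beq
\dot u^2=2\la k^2\chi(u),\quad\text{where}\quad\chi=u^3-\la\cc u^2-(s^2+\la hm)u+\frac\la2\left(2\cc s^2-h^2-m^2s^2\right).
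\eeq
It is shown there that if $\chi$ has distinct roots $u_{\rm min}<u_{\rm max}<u_3$, a non-empty level set is a 2-torus, on which $u$ oscillates periodically between $u_{\rm min}$ and $u_{\rm max}$.

The resolvent cubic of $z^4+c_3z^3+c_2z^2+c_1z+c_0$ is
\beq
y^3-c_2y^2+(c_1c_3-4c_0)y-(c_3^2c_0+c_1^2-4c_2c_0),
\eeq
and it has the same discriminant as the quartic. For $Q/k^2$, it equals $8\la^3\chi(y/2\la)$. So $Q$ has distinct roots exactly when $\chi$ does. A quartic $Q\ge0$ therefore falls into one of the following cases.
\begin{itemize}
\item It has four distinct non-real roots, and $M$ is a 2-torus.
\item It has a double pair of non-real roots. Then $Q=k^2(z^2-\la mz+\la s)^2$ with $\la m^2<4s$, which are the conditions for a horn torus in \cite{K-V-2}.
\item It has a real root $x_*$. Then $A=(z-x_*)(C-Kz)$, and $Q$ fixes $|C|$ and $C\cdot K$. So $M$ is a circle if the other two roots are non-real, and a point with $C$ parallel to $K$ if they are real.
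\end{itemize}

\head{Time averages on 2-tori:} On $M$, the quantities $L_3$, $S_3$, $L_1^2+L_2^2$, $S_1^2+S_2^2$ and $S_1L_1+S_2L_2$ are functions of $u$, while $S_1L_2-S_2L_1=k\dot u/\la$. Together they determine $(L,S)$ up to a rotation about the third axis. Hence a function invariant under these rotations is periodic along trajectories, and its mean is the same for all trajectories on $M$. The period of $u$ is
\beq
\frac{4}{\sqrt{2\la k^2}}\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{u_3-u_{\rm min}-(u_{\rm max}-u_{\rm min})\sin^2\vartheta}} .
\eeq
This period and the initial point (\ref{e:base-point}) depend analytically on $Q$ as long as its roots are distinct and non-real. Solutions of the equations of motion depend analytically on their initial data. It follows that the mean of a real-analytic invariant function, such as (\ref{e:gamma}), is real-analytic on any analytic family of such quartics.

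\end{document}
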